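\documentclass{amsart}

\usepackage{amssymb,amsmath}

\title{Free amalgamation of graded Lie algebras by a common module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Frai}{Fra\"{\i}ss\'e}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\begin{abstract}
Let $K$ be any field. We give a short proof of the theorem of A.~Baudisch that
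$c$-nilpotent graded Lie algebras over $K$ have free amalgams. The two algebras
act by left multiplication on one vector space, as in B.\,H.~Neumann's
permutational product of groups. The proof quotes only the
Poincar\'e--Birkhoff--Witt theorem. It needs no induction and no normal form for
the amalgam. The same construction works for Lie algebras with a Lazard series,
and hence for $c$-nilpotent groups of exponent $p>c$ with such a series. We
include the consequences for automorphism groups of \Frai{} limits.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $A$ and $C$ be $c$-nilpotent graded Lie algebras over
$K$ with a common subalgebra $B$. A.~Baudisch \cite[Theorem 4.1]{Bau16} proved
that the free amalgam of $A$ and $C$ over $B$ exists in this class. He also
showed that free amalgams give a stationary independence relation, as defined by
K.~Tent and M.~Ziegler \cite{TZ13}. For finite $K$ a theorem of I.~M\"uller
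\cite{Mue16} then shows that the \Frai{} limit has a universal automorphism
group.

It is easy to write down the free amalgam by generators and relations. The
difficulty is to show that the relations cause no collapse in $A\cup C$. In
\cite{Bau16} this is reduced by compactness to finite dimension, and by nested
inductions to the case where $B$ has codimension one on both sides. There the
bracket is defined on a Hall basis and the Jacobi identity is checked.
C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora \cite{DMRS23} gave an
inductive proof for Lie algebras with a Lazard series, following the work of
B.~Maier \cite{Mai89} on groups. In \cite{DMRS26} they simplified it
considerably. They quote A.\,I.~Shirshov's basis of special regular words for an
amalgamated free product of Lie algebras \cite{Shi62}, follow the weights through
its rewriting process, and truncate. Another route passes to enveloping algebras
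and uses the normal form for amalgamated products of rings, which goes back to
P.\,M.~Cohn \cite{Coh59}. Graded and filtered versions of this normal form are
proved by G.~Leoni, C.~Mart\'{\i}nez-P\'erez and T.~Weigel \cite{LMW26}.

All these arguments analyse the free object. To rule out a collapse, however, one
strong amalgam is enough, even if it is far from free. We obtain one from a
single formula. By the Poincar\'e--Birkhoff--Witt theorem the enveloping algebras
factor as $U(A)=U(B)\otimes S$ and $U(C)=U(B)\otimes T$. Therefore
\[ U(A)\otimes T\;\cong\;U(B)\otimes S\otimes T\;\cong\;U(C)\otimes S . \]
This space is a module for $A$ and for $C$, the two actions agree on $B$, and the
vector $1\otimes1\otimes1$ shows that nothing else is identified. The amalgam
consists of linear maps, so there is no Jacobi identity to check. Dimension and
characteristic play no role, and no earlier amalgamation theorem is used. Unlike
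\cite{DMRS26}, we do not obtain a basis of the free amalgam.

The idea is borrowed from B.\,H.~Neumann \cite{Neu60}. He amalgamates two groups
over a subgroup $B$ by letting both permute the product of $B$ with two
transversals. Cutting off an enveloping algebra at a fixed weight is
G.~Birkhoff's method of representing nilpotent Lie algebras \cite{Bir37}. The
step from a strong amalgam to the free one occurs already in \cite{Bau16}. Our
contribution is to combine these devices.

Section 2 contains the definitions and this last step. Section 3 recalls, with a
short proof, how free amalgams lead to universal automorphism groups; it is
needed only for the corollaries. The main theorem is proved in Section 4. In
Section 5 we replace the grading by a Lazard series and pass to groups.

\section{Free amalgams}

Let $\J$ be a class of $L$-structures, closed under isomorphism. Homomorphisms
preserve functions and relations. Embeddings are injective homomorphisms that
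also reflect relations. We write $\gen{X}$ for the substructure generated by $X$.

\begin{definition}\label{def}
Let $A,B,C\in\J$, where $B$ is a common substructure of $A$ and $C$. A
\emph{square} $(D,f,g)$ consists of some $D\in\J$ and homomorphisms $f:A\to D$
and $g:C\to D$ that agree on $B$. It is
\begin{enumerate}
\item a \emph{strong amalgam}, if $f$ and $g$ are embeddings and
$f(A)\cap g(C)=f(B)$;
\item a \emph{pushout}, if $D=\gen{f(A)\cup g(C)}$ and for every square
$(E,f',g')$ there is a homomorphism $h:D\to E$ with $hf=f'$ and $hg=g'$;
\item a \emph{free amalgam}, if it is both. Then we write $D=A\otimes_BC$.
\end{enumerate}
$\J$ is \emph{closed under free amalgamation} if a free amalgam exists for all
such $A,B,C$.
\end{definition}

This is the notion of free amalgam used in \cite{Bau16}. The map $h$ in (2) is
unique, so a pushout is unique up to an isomorphism compatible with $f$ and $g$.

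\begin{lemma}\label{push}
If $A$ and $C$ have a pushout and a strong amalgam over $B$, then the pushout is
a free amalgam.
\end{lemma}

\begin{proof}
Let $(D,f,g)$ be the pushout, $(E,f',g')$ the strong amalgam, and $h$ as in (2).
Since $hf$ and $hg$ are embeddings, so are $f$ and $g$. If $f(a)=g(z)$, then
$f'(a)=g'(z)$, and hence $a\in B$.
\end{proof}

For the corollaries we need \Frai's theorem \cite[Section 7.1]{Hod93}.

\begin{fact}\label{fraisse}
Let $L$ be countable. Let $\K$ be a nonempty class of finitely generated
$L$-structures with countably many isomorphism types, closed under isomorphism
and finitely generated substructures, and with the joint embedding and
amalgamation properties. Then $\K$ is the age of a unique countable
ultrahomogeneous structure $M_0$, its \Frai{} limit. For $B\subseteq A$ in $\K$,
each embedding of $B$ into $M_0$ extends to $A$. Each countable structure whose
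age is contained in $\K$ embeds into $M_0$.
\end{fact}

\section{Stationary independence and automorphism groups}

In this section $A,B,C,D$ are finite subsets of a \Frai{} limit $M_0$, and $AB$
stands for $A\cup B$. If $L$ has no constants, the empty structure is counted in
the age.

\begin{definition}[\cite{TZ13}]
A \emph{stationary independence relation} in $M_0$ is a relation $A\ind_BC$ with
the following properties.
\begin{description}
\item[Inv] It is preserved by automorphisms.
\item[Sym] $A\ind_BC$ implies $C\ind_BA$.
\item[Mon, Trans] $A\ind_BCD$ holds if and only if $A\ind_BC$ and $A\ind_{BC}D$.
\item[Ex] Given $A,B,C$, some realization $A'$ of $\tp(A/B)$ satisfies
$A'\ind_BC$.
\item[Stat] All such $A'$ have the same type over $BC$.
\end{description}
\end{definition}

\begin{fact}[M\"uller \cite{Mue16}]\label{mueller}
If $M_0$ has a stationary independence relation, then $\Aut(N)$ embeds into
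$\Aut(M_0)$ for every substructure $N$ of $M_0$.
\end{fact}

\begin{theorem}[Baudisch \cite{Bau16}]\label{sir}
Suppose that the age of $M_0$ is closed under free amalgamation. Let $A\ind_BC$
mean that $\gen{ABC}$, with the inclusion maps, is the free amalgam of $\gen{AB}$
and $\gen{BC}$ over $\gen{B}$. This is a stationary independence relation. Hence
$\Aut(N)$ embeds into $\Aut(M_0)$ for every substructure $N$ of $M_0$.
\end{theorem}

\begin{proof}
{\bf Inv} and {\bf Sym} are immediate. Put $P=\gen{AB}\otimes_{\gen B}\gen{BC}$.
Embedding $P$ into $M_0$ over $\gen{BC}$ gives {\bf Ex}. The uniqueness of $P$
and ultrahomogeneity give {\bf Stat}.

Put $Q=P\otimes_{\gen{BC}}\gen{BCD}$. The two universal properties, applied in
turn, show that $Q$ is the pushout of $\gen{AB}$ and $\gen{BCD}$ over $\gen B$.
So it is their free amalgam. Let $h:Q\to\gen{ABCD}$ be induced by the inclusions.
Then $A\ind_BCD$ says that $h$ is an isomorphism, and $A\ind_BC$ says that $h$
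maps $P$ isomorphically onto $h(P)=\gen{ABC}$. When the latter holds,
$A\ind_{BC}D$ also says that $h$ is an isomorphism. This proves {\bf Mon} and
{\bf Trans}. The last assertion follows by Fact \ref{mueller}.
\end{proof}

\section{Graded Lie algebras over a field}

Fix a field $K$. The symbol $\otimes$ without a subscript is the tensor product
over $K$. A \emph{graded Lie algebra} is a Lie algebra $A=\bigoplus_{i\ge1}A_i$
over $K$ with $[A_i,A_j]\subseteq A_{i+j}$. It is \emph{$c$-nilpotent} if $A_i=0$
for $i>c$. Subalgebras are understood to be graded, and homomorphisms respect the
grading. (In the language we name each $A_i$ and the projection onto it.) Thus
every injective homomorphism is an embedding.

The enveloping algebra $U(A)$ is the tensor algebra of $A$ modulo the relations
$xy-yx=[x,y]$. It suffices to impose them for homogeneous $x$ and $y$, so $U(A)$
inherits a grading, with $1$ in degree $0$. We use the
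Poincar\'e--Birkhoff--Witt theorem \cite[Chapter V, \S2]{Jac62}.

\begin{fact}\label{pbw}
Let $Y$ be a linearly ordered basis of a Lie algebra $A$ over $K$. The
\emph{ordered monomials} $y_1\cdots y_n$, where $n\ge0$ and $y_1\le\dots\le y_n$
in $Y$, form a basis of $U(A)$.
\end{fact}

\begin{theorem}\label{main}
For every field $K$ and every $c$, any two $c$-nilpotent graded Lie algebras $A$
and $C$ over $K$ with a common subalgebra $B$ have a free amalgam over $B$ in the
class of all such algebras.
\end{theorem}

\begin{proof}
Choose a homogeneous basis $X_B$ of $B$, and extend it to homogeneous bases
$X_B\cup X_A$ of $A$ and $X_B\cup X_C$ of $C$. Let $X$ be the disjoint union of
$X_B$, $X_A$ and $X_C$, linearly ordered with $X_B$ first.

\smallskip\noindent{\bf The common module.}
Let $S\subseteq U(A)$ be spanned by the ordered monomials in $X_A$, and
$T\subseteq U(C)$ by those in $X_C$. The empty monomial $1$ is included. By Fact
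\ref{pbw} the multiplication maps $U(B)\otimes S\to U(A)$ and
$U(B)\otimes T\to U(C)$ take a basis bijectively to a basis. So for
$V=U(B)\otimes S\otimes T$ we have isomorphisms of graded vector spaces
\begin{align*}
V&\to U(A)\otimes T, & u\otimes s\otimes t&\mapsto us\otimes t,\\
V&\to U(C)\otimes S, & u\otimes s\otimes t&\mapsto ut\otimes s.
\end{align*}
Let $A$ act on $V$ through the first one, by left multiplication on $U(A)$. Let
$C$ act through the second one, by left multiplication on $U(C)$. An element of
degree $i$ maps $V_n$ into $V_{n+i}$. Put $e=1\otimes1\otimes1$.

\begin{description}
\item[Claim 1] The two actions agree on $B$.
\item[Claim 2] The vectors $xe$ for $x\in X$ are linearly independent.
\end{description}

Indeed, in both actions $b\in B$ sends $u\otimes s\otimes t$ to
$bu\otimes s\otimes t$. Further, $xe$ equals $x\otimes1\otimes1$,
$1\otimes x\otimes1$ or $1\otimes1\otimes x$, according as $x$ lies in $X_B$,
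$X_A$ or $X_C$. These are distinct members of the monomial basis of $V$.

\smallskip\noindent{\bf A strong amalgam.}
Both actions pass to $W=V/\bigoplus_{n>c}V_n$. Claim 2 remains true in $W$, since
each $xe$ has degree at most $c$. Let $E_i$ be the space of linear maps $W\to W$
that send $W_n$ into $W_{n+i}$ for every $n$. As $W=W_0\oplus\dots\oplus W_c$, we
have $E_i=0$ for $i>c$. So $E=\bigoplus_{i\ge1}E_i$, with the commutator, is a
$c$-nilpotent graded Lie algebra. The actions are homomorphisms $f:A\to E$ and
$g:C\to E$, and they agree on $B$ by Claim 1.

Suppose $f(a)=g(z)$ with $a\in A$ and $z\in C$. Then $ae=ze$ in $W$. Comparing
coefficients by Claim 2 gives $a=z\in B$. The cases $z=0$ and $a=0$ show that $f$
and $g$ are injective. Thus $(E,f,g)$ is a strong amalgam.

\smallskip\noindent{\bf The pushout.}
Let $F$ be the free Lie algebra on $X$, graded by the degrees of the generators.
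Factor out the ideal generated by the multiplication tables of $A$ and $C$ in the
chosen bases and by all $F_n$ with $n>c$. These relations are homogeneous, so the
quotient $D$ is graded and $c$-nilpotent. The natural maps from $A$ and $C$ to
$D$ form a square, and their images generate $D$. Any other square defines a
homomorphism on $F$ that kills these relations. Hence $D$ is a pushout, and by
Lemma \ref{push} it is the free amalgam.
\end{proof}

The auxiliary amalgam can be far from free: for $B=0$ the algebras $f(A)$ and
$g(C)$ commute. If $X$ has $m$ elements, then $E$ consists of strictly triangular
matrices of size at most $\binom{m+c}{c}$.

If we take $W=V$ and omit the relations $F_n=0$, the same proof gives:

\begin{cor}
Free amalgams exist in the class of all graded Lie algebras over $K$.
\end{cor}

\begin{cor}\label{lie}
Let $K$ be finite or countable. The finitely generated $c$-nilpotent graded Lie
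algebras over $K$ have a \Frai{} limit $M_0$, in which free amalgamation defines
a stationary independence relation. For every at most countable $c$-nilpotent
graded Lie algebra $M$ over $K$, the group $\Aut(M)$ embeds into $\Aut(M_0)$.
\end{cor}

\begin{proof}
The finitely generated algebras are the finite dimensional ones, so there are
countably many isomorphism types. The free amalgam of two of them is finitely
generated. Amalgamation over $0$ gives joint embedding. Now apply Fact
\ref{fraisse} and Theorem \ref{sir}.
\end{proof}

\section{Lazard series and groups of exponent $p>c$}

A \emph{Lazard series} of length $c$ in a Lie algebra or a group $A$ is a chain
of subalgebras or subgroups $A=P_1A\supseteq P_2A\supseteq\cdots$ such that
$[P_iA,P_jA]\subseteq P_{i+j}A$ and $P_iA$ is trivial for $i>c$. We name its
terms by predicates. So a homomorphism $A\to E$ maps $P_iA$ into $P_iE$, and a
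substructure $B$ of $A$ has $P_iB=B\cap P_iA$. The next theorem is due to
d'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS23}. It follows from the same
module.

\begin{theorem}\label{filtered}
The class of Lie algebras over $K$ with a Lazard series of length $c$ is closed
under free amalgamation.
\end{theorem}

\begin{proof}
For each $i\le c$ choose elements of $P_iB$ that form a basis modulo $P_{i+1}B$.
Extend them to a basis of $P_iA$ modulo $P_{i+1}A$, and to a basis of $P_iC$
modulo $P_{i+1}C$. Give all these elements \emph{weight} $i$. We obtain bases
$X_B$, $X_B\cup X_A$ and $X_B\cup X_C$ of $B$, $A$ and $C$. In each algebra $P_i$
is spanned by the basis elements of weight at least $i$.

Define $X$, $V$, $e$ and the two actions as in the proof of Theorem \ref{main}.
Claims 1 and 2 hold, because their proofs do not use the grading. The weight of a
product of elements of $X$, or of a monomial $u\otimes s\otimes t$, is the sum of
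the weights of its letters. Let $P_nV$ be spanned by the basis monomials of
weight at least $n$.

A product of basis elements in $U(A)$ or $U(C)$ is turned into a combination of
ordered monomials by the rule $yx=xy+[y,x]$ for $y>x$. This terminates, since
each new term is shorter, or has the same length and fewer inversions. It never
lowers the weight, since $[P_i,P_j]\subseteq P_{i+j}$. Hence $P_iA$ and $P_iC$
map $P_nV$ into $P_{n+i}V$.

Let $W=V/P_{c+1}V$, and let $P_nW$ be the image of $P_nV$. Let $P_iE$ be the
space of linear maps $W\to W$ that send $P_nW$ into $P_{n+i}W$ for all $n\ge0$.
These spaces form a Lazard series of length $c$ in the Lie algebra $E=P_1E$, and
the actions give a square $(E,f,g)$. For $x\in X$ the vectors $xe$ are distinct
basis monomials, and $xe$ has the same weight as $x$. So they stay independent in
$W$, and as before $f(a)=g(z)$ implies $a=z\in B$. Moreover, if $f(a)\in P_iE$,
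then $ae\in P_iW$, and therefore $a\in P_iA$. The same holds for $g$. Thus
$(E,f,g)$ is a strong amalgam.

Let $F$ be the free Lie algebra on $X$, graded by weight, and define its quotient
$D$ by the same relations as before. The images $P_iD$ of $\bigoplus_{n\ge i}F_n$
form a Lazard series of length $c$, and the natural maps from $A$ and $C$ form a
square. For any square $(E',f',g')$ the induced map $F\to E'$ sends $F_n$ into
$P_nE'$ and kills the relations. So $D$ is a pushout, and Lemma \ref{push}
applies.
\end{proof}

To pass to groups we use the Lazard correspondence \cite[Chapter 10]{Khu98}, in
the form given in \cite[Section 2.3]{DMRS23}.

\begin{fact}\label{lazard}
Let $p>c$ be a prime. The groups of exponent $p$ and class at most $c$ correspond
bijectively to the Lie algebras over $\F_p$ of class at most $c$. Corresponding
structures have the same underlying set, and the operations of each are given by
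fixed terms in the operations of the other. They have the same substructures,
homomorphisms and Lazard series.
\end{fact}

\begin{cor}
Let $p>c$ be a prime.
\begin{enumerate}
\item The class of groups of exponent $p$ with a Lazard series of length $c$ is
closed under free amalgamation.
\item Its finite members have a \Frai{} limit $G_0^P$, in which free amalgamation
defines a stationary independence relation.
\item Let $G_0$ be the underlying group of $G_0^P$. For every at most countable
group $G$ of exponent $p$ and class at most $c$, the group $\Aut(G)$ embeds into
$\Aut(G_0^P)$, and hence into $\Aut(G_0)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) is Theorem \ref{filtered} for $K=\F_p$, translated by Fact \ref{lazard}.
Finitely generated nilpotent groups of exponent $p$ are finite, so (2) follows as
in Corollary \ref{lie}. For (3), equip $G$ with its lower central series. This is
a Lazard series, and every automorphism of $G$ preserves it. The expanded
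structure embeds into $G_0^P$ by Fact \ref{fraisse}, and Theorem \ref{sir}
applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau16} A.~Baudisch, \emph{Free amalgamation and automorphism groups},
J. Symb. Log. 81 (2016), 936--947. Numbering as in arXiv:1406.1130 (June 2014).

\bibitem{Bir37} G.~Birkhoff, \emph{Representability of Lie algebras and Lie
groups by matrices}, Ann. of Math. 38 (1937), 526--532.

\bibitem{Coh59} P.\,M.~Cohn, \emph{On the free product of associative rings},
Math. Z. 71 (1959), 380--398.

\bibitem{DMRS23} C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey, D.~Siniora,
\emph{Model-theoretic properties of nilpotent groups and Lie algebras},
arXiv:2310.17595.

\bibitem{DMRS26} C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey, D.~Siniora,
\emph{Shirshov's amalgamated free product and generic nilpotent groups},
arXiv:2609.05789.

\bibitem{Hod93} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

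\bibitem{Jac62} N.~Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem{Khu98} E.\,I.~Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups},
Cambridge University Press, 1998.

\bibitem{LMW26} G.~Leoni, C.~Mart\'{\i}nez-P\'erez, T.~Weigel,
\emph{Generalising a theorem of Lichtman}, arXiv:2606.27528.

\bibitem{Mai89} B.\,J.~Maier, \emph{On nilpotent groups of exponent $p$},
J. Algebra 127 (1989), 279--289.

\bibitem{Mue16} I.~M\"uller, \emph{\Frai{} structures with universal automorphism
groups}, J. Algebra 463 (2016), 134--151; arXiv:1501.04613.

\bibitem{Neu60} B.\,H.~Neumann, \emph{Permutational products of groups},
J. Austral. Math. Soc. 1 (1960), 299--310.

\bibitem{Shi62} A.\,I.~Shirshov, \emph{On a hypothesis in the theory of Lie
algebras} (Russian), Sibirsk. Mat. Zh. 3 (1962), 297--301.

\bibitem{TZ13} K.~Tent, M.~Ziegler, \emph{On the isometry group of the Urysohn
space}, J. Lond. Math. Soc. 87 (2013), 289--303.

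\end{thebibliography}

\end{document}
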